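\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{{\mathbb S^{n}}}
\newcommand{\Hn}{\mathcal H^{n}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Stability for the even dual Minkowski problem]
{A short proof of stability for the even dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Hu's stability theorem for dual curvature measures of origin-symmetric bodies in $\R^{n+1}$, using only the isoperimetric and Blaschke--Santal\'o inequalities. The proof covers every index $q\le n+1$, gives an explicit constant, and improves the exponent $1/2$ to the optimal exponent $1$. We then recover existence and uniqueness for the even dual Minkowski problem with $0<q<n+1$ and density $C^\alpha$-close to $1$, without curvature estimates or degree theory.
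\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks to recover a convex body from a measure attached to it. In the classical Brunn--Minkowski theory this measure is the surface area measure, see \cite{S14}. For Lutwak's dual theory \cite{L75}, the appropriate measures were found by Huang--Lutwak--Yang--Zhang \cite{HLYZ16}. These dual curvature measures depend on a real index $q$. In $\R^{n+1}$, the index $q=0$ leads to Aleksandrov's integral curvature, and $q=n+1$ to the cone-volume measure.

\emph{The dual Minkowski problem \cite{HLYZ16}:} which measures on $\sn$ arise as the $q$-th dual curvature measure of a convex body, and when is the body unique?

For a measure with density $f$, the support function $h$ of the unknown body $K$ has to satisfy, up to normalization,
\begin{equation}\label{MA}
f_K:=h\,|Dh|^{q-(n+1)}\det(\nabla^2h+hI)=f\quad\text{on }\sn .
\end{equation}
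If $f$ is constant and $q\le n+1$, then every smooth, origin-symmetric, strictly convex solution is a ball, by Chen--Huang--Zhao \cite{CHZ19} and Ivaki--Milman \cite{IM23}. The case $q=n+1$ is due to Firey \cite{F74}.

J.~Hu made this statement quantitative. Let $\sigma$ be the uniform probability measure on $\sn$, let $\|\cdot\|_p$ be the norm of $L^p(\sigma)$, and let $B_1$ be the unit ball. Put
\[
\delta_2(K,L)=\|h_K-h_L\|_2,\qquad
\bar K=\frac{K}{\int_\sn h_K\,d\sigma},\qquad
g_K=\frac{f_K}{\int_\sn f_K\,d\sigma}.
\]

\begin{theo}[{\cite[Theorem 1.2]{Hu25}}]\label{old}
For $n\ge1$ there is a constant $\beta=\beta(n)$ such that, whenever $n-3\le q\le n+1$, every smooth, origin-symmetric, strictly convex body $K\subset\R^{n+1}$ satisfies
\begin{equation}\label{sqrt}
\delta_2(\bar K,B_1)\le\beta\left(\frac{\max f_K}{\min f_K}-1\right)^{1/2}.
\end{equation}
\end{theo}

The proof in \cite{Hu25} builds on \cite{IM23} and on Y.~Hu--Ivaki \cite{HI25}. It applies the spectral form of the Aleksandrov--Fenchel inequality to the components of $|Dh|^{(q-n-1)/2}Dh$ and computes their energy in terms of the principal radii. A term whose sign is favorable for $n-3\le q\le n+1$ is discarded, and integration by parts and the Poincar\'e inequality finish the argument.

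Our main purpose is to give a simpler proof, in which nothing is differentiated. It also yields more.

\begin{theo}\label{main}
Let $n\ge1$ and $q\le n+1$. Every smooth, origin-symmetric, strictly convex body $K\subset\R^{n+1}$ satisfies
\begin{equation}\label{linear}
\delta_2(\bar K,B_1)\le(n+1)\min\bigl\{1,\,3\|g_K-1\|_2\bigr\}.
\end{equation}
In particular, \eqref{sqrt} holds for all $q\le n+1$ with $\beta=\sqrt3\,(n+1)$.
\end{theo}

Thus no lower bound on $q$ is needed, the density need only be close to a constant in $L^2$, and the estimate is linear, which is best possible. The proof rests on the chain
\begin{equation}\label{chain}
\Bigl\|\frac1h\Bigr\|_{2}\le\frac1{r(K)}\le\int_\sn\frac{g_K}{h}\,d\sigma ,
\end{equation}
where $r(K)$ is the volume radius. The left inequality comes from the Blaschke--Santal\'o inequality, and the right one from the isoperimetric inequality for the bodies $K\cap tB_1$. When $g_K$ is close to $1$, the $L^2$ norm of $1/h$ is therefore close to its mean, so $1/h$ is nearly constant. Neither the equality cases nor any stability version of the two classical inequalities is used.

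The use of the volume product to identify the ball goes back to Firey \cite{F74}; see also \cite{CHZ19}. The work closest in spirit to ours is that of Ivaki \cite{IV22}, which contains a stability theorem for symmetric bodies when $q=n+1$. The step that handles all $q\le n+1$ at once is the right inequality in \eqref{chain}. For symmetric bodies and $0<q\le n+1$ it could also be deduced from the much deeper Brunn--Minkowski inequality of Sadovsky--Zhang \cite{SZ25}, but we prove it directly in a few lines. Xiong--Yang \cite{XY26} have used the bodies $K\cap tB_1$ in a related way, to pass from volume to dual quermassintegrals.

The application given in \cite{Hu25} admits a simpler proof as well.

\begin{theo}\label{unique}
Let $n\ge1$, $\alpha\in(0,1)$ and $0<q_0<n+1$. There is $\varepsilon_0=\varepsilon_0(n,\alpha,q_0)>0$ with the following property. If $0<q\le q_0$ and $f$ is a smooth, positive, even function with $\|f-1\|_{C^\alpha}\le\varepsilon_0$, then exactly one smooth, origin-symmetric, strictly convex body solves \eqref{MA}.
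\end{theo}

The choice $q_0=n$ gives \cite[Theorem 1.3]{Hu25}, with $\varepsilon_0$ depending only on $n$ and $\alpha$, and without the restriction $q\ge n-3$. For each fixed $q\in(0,n+1)$, the result is due to B\"or\"oczky--Chen--Liu--Saroglou \cite{BCLS25}, who also treat weak solutions and the $L_p$ problem. Xiong--Yang \cite{XY26} proved uniqueness for arbitrary even data in the plane when $0<q<2$. Their argument starts from the logarithmic Brunn--Minkowski inequality, a proof of which in all dimensions has since been announced in \cite{OA26}. None of these results is used here.

The proofs in \cite{Hu25,BCLS25} control an arbitrary solution through Monge--Amp\`ere regularity theory. We avoid this step. The inverse function theorem supplies one solution that is $C^2$-close to a ball, and an integral comparison shows that it equals every solution that is merely $C^0$-close to that ball. By Theorem \ref{main}, there are no others.

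Section \ref{Sec2} fixes notation and states the classical facts we need. Theorem \ref{main} is proved in Section \ref{Sec3}, and Theorem \ref{unique} in Section \ref{Sec4}.

\section{Preliminaries}\label{Sec2}

Our reference for convex bodies is Schneider \cite{S14}. All bodies contain the origin in their interior. As in \cite{Hu25}, \emph{smooth and strictly convex} means that the boundary is $C^\infty$ with positive Gauss curvature. We write $h=h_K$ for the support function, extended $1$-homogeneously to $\R^{n+1}$, and $\rho=\rho_K$ for the radial function. The outer unit normal is $\nu=\nu_K$, and $D$ and $\nabla$ denote Euclidean and spherical derivatives. Integrals without a domain are over $\sn$.

Let $K$ be smooth and strictly convex. The map $Dh:\sn\to\partial K$ is the inverse of $\nu$ and has Jacobian $\det(\nabla^2h+hI)$, and $h(\nu(X))=\langle X,\nu(X)\rangle$. Hence, for $\varphi\in C(\sn)$,
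\begin{equation}\label{boundary}
\int\varphi f_K\,d\sigma
=\frac1{\Hn(\sn)}\int_{\partial K}\varphi(\nu)\,\langle X,\nu\rangle\,|X|^{q-(n+1)}\,d\Hn .
\end{equation}
Since $f_{cK}=c^qf_K$, both $g_K$ and $\bar K$ are unchanged by dilations.

The volume radius of an arbitrary convex body $K$ is $r(K)=(|K|/|B_1|)^{1/(n+1)}$. The \emph{isoperimetric inequality} states that $\Hn(\partial K)\ge(n+1)|K|/r(K)$. As $(n+1)|K|=\int_{\partial K}\langle X,\nu\rangle\,d\Hn$, it can be written as
\begin{equation}\label{iso}
\int_{\partial K}\bigl(r(K)-\langle X,\nu\rangle\bigr)\,d\Hn\ge0 .
\end{equation}
The \emph{Blaschke--Santal\'o inequality} states that $|K|\,|K^\circ|\le|B_1|^2$ if $K$ is origin-symmetric; see \cite{MP90} for a proof by Steiner symmetrization. The polar body $K^\circ$ has radial function $1/h$, so this says
\begin{equation}\label{BS}
\|1/h\|_{n+1}\le1/r(K).
\end{equation}

The remaining facts are needed only in Section \ref{Sec4}. For a smooth, strictly convex body, the normal $N_K(u)=\nu_K(\rho(u)u)$ satisfies
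\begin{equation}\label{normal}
N_K(u)=\frac{u-\nabla\log\rho}{\sqrt{1+|\nabla\log\rho|^2}},\qquad
h(N_K(u))=\rho(u)\langle u,N_K(u)\rangle .
\end{equation}
The substitution $X=\rho(u)u$ turns \eqref{boundary} into
\begin{equation}\label{radial}
\int\varphi f_K\,d\sigma=\int(\varphi\circ N_K)\,\rho^q\,d\sigma .
\end{equation}
Finally, the eigenvalues of $-\Delta$ on even functions on $\sn$ are $k(k+n-1)$, $k=0,2,4,\dots$. So every even $\psi\in C^1(\sn)$, with mean $\bar\psi$, satisfies
\begin{equation}\label{poincare}
2(n+1)\int(\psi-\bar\psi)^2\,d\sigma\le\int|\nabla\psi|^2\,d\sigma .
\end{equation}

\section{Stability for the dual curvature measure}\label{Sec3}

We begin with the right inequality in \eqref{chain}, which needs no symmetry.

\begin{lem}\label{key}
If $q\le n+1$ and $K$ is smooth and strictly convex, then
\[
\int\frac{g_K}{h}\,d\sigma\ge\frac1{r(K)} .
\]
\end{lem}

\begin{proof}
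Put $r=r(K)$ and $s=n+1-q\ge0$. By \eqref{boundary} with $\varphi=r/h-1$, the claim is
\begin{equation}\label{weighted}
\int_{\partial K}\bigl(r-\langle X,\nu\rangle\bigr)|X|^{-s}\,d\Hn\ge0 .
\end{equation}
For $s=0$ this is \eqref{iso}. For $s>0$, apply \eqref{iso} to $K_t=K\cap tB_1$, where $t>0$. On the part of $\partial K_t$ where $|X|=t$ we have $\langle X,\nu\rangle=t\ge r(K_t)$ almost everywhere. This part contributes a nonpositive amount and may be dropped. The rest of $\partial K_t$ is $\partial K\cap\{|X|<t\}$, and $r(K_t)\le r$, so
\[
\int_{\partial K\cap\{|X|<t\}}\bigl(r-\langle X,\nu\rangle\bigr)\,d\Hn\ge0 .
\]
Multiply by $st^{-s-1}$ and integrate over $t>0$. Since $\int_{|X|}^\infty st^{-s-1}\,dt=|X|^{-s}$, we obtain \eqref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dilate $K$ so that $w=1/h$ has mean $1$, and put $\tau=\|w-1\|_2$ and $\eta=\|g_K-1\|_2$. By \eqref{BS}, Lemma \ref{key} and the Cauchy--Schwarz inequality,
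\[
\sqrt{1+\tau^2}=\|w\|_2\le\|w\|_{n+1}\le\int g_Kw\,d\sigma
=1+\int(g_K-1)(w-1)\,d\sigma\le1+\eta\tau .
\]
Squaring gives $(1-\eta^2)\tau\le2\eta$. Hence $\tau\le3\eta$ if $\eta\le1/3$, and in every case
\begin{equation}\label{tau}
\min\{1,\tau\}\le\min\{1,3\eta\}.
\end{equation}

It remains to pass from $w$ to $h$. Let $R=\max h$. The body $K$ contains $\pm Re$ for some unit vector $e$, so $h(x)\ge R|\langle x,e\rangle|\ge R\langle x,e\rangle^2$. Therefore
\begin{equation}\label{width}
\bar h:=\int h\,d\sigma\ge\frac R{n+1}.
\end{equation}
The constant nearest to $h$ in $L^2(\sigma)$ is $\bar h$, and $|h-1|=h|w-1|\le R|w-1|$. Thus
\[
\delta_2(\bar K,B_1)=\frac{\|h-\bar h\|_2}{\bar h}
\le\frac{\min\{\|h\|_2,\|h-1\|_2\}}{\bar h}\le(n+1)\min\{1,\tau\},
\]
and \eqref{tau} gives \eqref{linear}. Finally, $g_K$ has mean $1$, so $|g_K-1|\le\varepsilon:=\max f_K/\min f_K-1$. Since $\min\{1,3\varepsilon\}\le\sqrt{3\varepsilon}$, inequality \eqref{sqrt} follows.
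\end{proof}

\begin{rem}
Let $h=1+tY$, where $Y\ne0$ is a spherical harmonic of degree two and $t>0$ is small. Then $\delta_2(\bar K,B_1)=t\|Y\|_2$, while $f_K=1+O(t)$ uniformly. So no exponent larger than $1$ is possible in \eqref{sqrt} or \eqref{linear}.
\end{rem}

\section{Existence and uniqueness of even solutions}\label{Sec4}

In this section $0<q\le n+1$, the function $f$ is smooth, positive and even, and a \emph{solution} is a smooth, origin-symmetric, strictly convex body satisfying \eqref{MA}. Dividing $f$ by its mean dilates all solutions by one common factor and keeps $f$ close to $1$ in $C^\alpha$. We may therefore assume
\[
\int f\,d\sigma=1,\qquad\|f-1\|_{C^\alpha}\le\varepsilon .
\]
By \eqref{radial}, every solution then satisfies $\int\rho^q\,d\sigma=1$. We write $o(1)$ for any quantity whose absolute value is bounded by a function of $(\varepsilon,n,\alpha)$ alone that tends to $0$ with $\varepsilon$.

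We first construct one solution. The linearization at the ball is the one used in \cite{Hu25}; we factor out dilations to keep the constants uniform as $q\to0$.

\begin{lem}\label{exist}
If $\varepsilon$ is small enough in terms of $n$ and $\alpha$, there is a solution $L$ with $\|h_{\bar L}-1\|_{C^{2,\alpha}}=o(1)$.
\end{lem}

\begin{proof}
Let $E^k$ be the space of even functions of mean zero in $C^{k,\alpha}(\sn)$. For small $v\in E^2$, the function $1+v$ is the support function of a symmetric body $L_v$ with positive principal radii. The map $\Phi(q,v)=g_{L_v}-1\in E^0$ is smooth in $(q,v)$, and $\Phi(q,0)=0$. Its derivative in $v$ at $v=0$ is
\[
v\longmapsto v+(q-n-1)v+(\Delta v+nv)=\Delta v+qv .
\]
On $E^2$ the eigenvalues of $-\Delta$ are at least $2(n+1)$. By linear Schauder theory, $\Delta+q:E^2\to E^0$ is thus an isomorphism for every $q$ in the compact interval $[0,n+1]$. The inverse function theorem applies uniformly on this interval. It gives $v$ with $\Phi(q,v)=f-1$ and $\|v\|_{C^{2,\alpha}}\le C(n,\alpha)\varepsilon$.

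Now $f_{L_v}$ is a constant multiple of $f$, and $q\neq0$, so a dilate $L$ of $L_v$ solves \eqref{MA}. Being a $C^{2,\alpha}$ solution of a smooth elliptic equation, $h_L$ is smooth \cite[Lemma 17.16]{GT01}.
\end{proof}

Theorem \ref{main} provides all that we need to know about an arbitrary solution.

\begin{lem}\label{close}
Every solution $K$ satisfies $h_K=1+o(1)$, $\rho_K=1+o(1)$ and $|\nabla\log\rho_K|=o(1)$.
\end{lem}

\begin{proof}
By \eqref{width}, $\bar K\subset(n+1)B_1$, so $h_{\bar K}$ is $(n+1)$-Lipschitz. If $|h_{\bar K}-1|=d$ at some point, then $|h_{\bar K}-1|\ge d/2$ on a cap of radius $d/(2n+2)$. Since $\|h_{\bar K}-1\|_2=o(1)$ by Theorem \ref{main}, we get $d=o(1)$. Hence $\max h_K/\min h_K=1+o(1)$.

Next, $\min h_K\le\rho_K\le\max h_K$, and $\rho_K$ takes the value $1$ because $\int\rho_K^q\,d\sigma=1$. This proves the first two claims. The third follows from \eqref{normal}, which gives $\sqrt{1+|\nabla\log\rho_K|^2}=\rho_K/(h_K\circ N_K)$.
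\end{proof}

The comparison below borrows two ideas from optimal transport. One is the duality between $\log h$ and $\log\rho$ in Oliker's treatment of the case $q=0$ \cite{O07}. The other is that regularity of just one of two potentials yields a quadratic gain, as in \cite{G11}.

\begin{proof}[Proof of Theorem \ref{unique}]
Let $L$ be the solution from Lemma \ref{exist}, and let $K$ be any solution. Put
\[
\varphi=\log(h_K/h_L),\qquad\psi=\log(\rho_K/\rho_L).
\]
At each $u\in\sn$ we have $h_K(N_L)\ge\rho_K\langle u,N_L\rangle$ and $h_L(N_L)=\rho_L\langle u,N_L\rangle$. Hence
\begin{equation}\label{first}
\varphi\circ N_L\ge\psi .
\end{equation}

With the roles of $K$ and $L$ exchanged we can do better. By Lemmas \ref{exist} and \ref{close}, $\nabla^2h_L+h_LI\ge bI$ for a constant $b=1-o(1)$. So the $1$-homogeneous function $h_L-b|\cdot|$ is convex and lies above its tangent planes, that is,
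\[
h_L(x)\ge\langle Dh_L(y),x\rangle+\frac b2|x-y|^2,\qquad x,y\in\sn .
\]
Take $x=N_K(u)$ and $y=N_L(u)$, so that $Dh_L(y)=\rho_L(u)u$. Dividing by $h_K(x)=\rho_K(u)\langle u,x\rangle$ and taking logarithms, we find
\begin{equation}\label{second}
\psi-\varphi\circ N_K\ge\log\left(1+\frac{b\,|N_K-N_L|^2}{2\rho_L\langle u,N_K\rangle}\right)
\ge\Bigl(\frac12-o(1)\Bigr)|\nabla\psi|^2 .
\end{equation}
The last step uses Lemma \ref{close} and \eqref{normal}. Indeed, the smooth map $p\mapsto(u-p)/\sqrt{1+|p|^2}$ on $u^\perp$ has differential $-\mathrm{Id}$ at $p=0$, so $|N_K-N_L|=(1+o(1))|\nabla\psi|$, and $|\nabla\psi|=o(1)$.

Since $f_K=f_L$, formula \eqref{radial} and inequality \eqref{first} give
\[
\int(\varphi\circ N_K)\rho_K^q\,d\sigma=\int(\varphi\circ N_L)\rho_L^q\,d\sigma\ge\int\psi\rho_L^q\,d\sigma .
\]
Integrating \eqref{second} against $\rho_K^q=1+o(1)$ therefore yields
\begin{equation}\label{energy}
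\Bigl(\frac12-o(1)\Bigr)\int|\nabla\psi|^2\,d\sigma\le\int\psi\,(\rho_K^q-\rho_L^q)\,d\sigma .
\end{equation}
Write $\rho_K^q-\rho_L^q=qa\psi$, where $a=\int_0^1\rho_K^{qt}\rho_L^{q(1-t)}\,dt=1+o(1)$. Both $\rho_K^q$ and $\rho_L^q$ have mean $1$, so $\int a\psi\,d\sigma=0$. By this and \eqref{poincare}, the right side of \eqref{energy} is
\[
q\int a\psi^2\,d\sigma\le q\int a(\psi-\bar\psi)^2\,d\sigma
\le\frac{q_0+o(1)}{2(n+1)}\int|\nabla\psi|^2\,d\sigma .
\]
As $q_0<n+1$, this forces $\nabla\psi\equiv0$ once $\varepsilon$ is small in terms of $n$, $\alpha$ and $q_0$. Then $\int a\psi\,d\sigma=0$ gives $\psi\equiv0$, and $K=L$.
\end{proof}

\end{document}
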